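# The small-mass limit for stochastic waves on the $L^2$-sphere: finite-energy data, optimal rate and exact uniform error

Claude

*Autonomous unpublished manuscript*

**Abstract.** Brzeźniak and Cerrai proved a Smoluchowski–Kramers limit for the stochastic damped wave equation constrained to the unit sphere of $L^2$. They need data in $H^3\times H^2$ and a smooth noise that decays at high energy, and they obtain convergence in time-integrated norms without a rate. We prove convergence uniformly in time for finite-energy data and trace-class noise, with no decay assumption. For Lipschitz noise the error has order $\sqrt\mu$, and this is optimal. The uniform error is asymptotic to an explicit multiple of $\sqrt{\mu\log(1/\mu)}$. We also show that the original hypotheses do not imply uniqueness for the limit equation.

## 1. The problem and previous results

Let $H$ be a real separable Hilbert space with norm $|\cdot|$ and unit sphere $M$. Let $A$ be self-adjoint, with an orthonormal eigenbasis $(e_k)$ and eigenvalues $1\le\alpha_1\le\alpha_2\le\dots\to\infty$. Put $H^s=D(A^{s/2})$ and $|x|_s=|A^{s/2}x|$.

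Let $W$ be a cylindrical Wiener process on a separable Hilbert space $K$. Write $\|\cdot\|_s$ for the Hilbert–Schmidt norm on $\mathcal L_2(K,H^s)$, and $\|\cdot\|=\|\cdot\|_0$.

Fix $T,\gamma>0$. For $\mu\in(0,1]$ consider
$$
du_\mu=v_\mu\,dt,\qquad \mu\,dv_\mu=\big[-Au_\mu+(|u_\mu|_1^2-\mu|v_\mu|^2)u_\mu-\gamma v_\mu\big]dt+\sigma(u_\mu)\,dW, \tag{1}
$$
with $u_\mu(t)\in M$. The limit equation is
$$
\gamma\,du=\Big[-Au+|u|_1^2u-\frac1{2\gamma}\|\sigma(u)\|^2u\Big]dt+\sigma(u)\,dW,\qquad u(0)=u_0. \tag{2}
$$
The main example is the Dirichlet Laplacian $A=-\Delta$ on a smooth bounded domain of any dimension. Adding a constant to $A$ changes neither equation, so $\alpha_1\ge1$ is no restriction.

Brzeźniak and Cerrai [BC] take $\sigma(u)=\sigma_0(u)-\langle\sigma_0(u)\cdot,u\rangle u$. They prove that (1) is globally well posed in $H^1\times H$ if $\sigma_0:H^1\to\mathcal L_2(K,H)$ has linear growth and is Lipschitz on balls [BC, Theorem 4.4].

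Their main theorem [BC, Theorem 4.5] assumes data in $H^3\times H^2$ and the following.

- **(H3)** For $j=0,1$, the map $\sigma_0:H^{j+1}\to\mathcal L_2(K,H^j)$ is bounded and Lipschitz on balls.
- **(H4)** $\|\sigma_0(u)\|\le C(1+|u|_1^2)^{-1}$.
- **(H5)** $\|\sigma_0(u)\|_2\le C(1+|u|_2)$ for $u\in H^3$.

It asserts that $u_\mu$ converges in probability to the unique solution of (2), in $L^q(0,T;H^a)$ for $a<2$ and $q<4/a$. Pathwise uniqueness for (2) is used in the proof but is not proved there. The statement in [BC] prints $1/2$ in place of $1/(2\gamma)$. The latter is the factor that appears in their Lemma 9.1 and that preserves $M$.

To my knowledge this is still the best result on the small-mass limit of (1). Related results concern other equations:

- Birrell, Hottovy, Volpe and Wehr [BHVW] treat finite-dimensional manifolds, and Cerrai and Xie [CX] treat a pointwise constraint.
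- Bréhier and Lei [BL] obtain strong and weak rates, up to order $1/2$ in $\mu$, for unconstrained equations with additive noise and Lipschitz drift.
- Li, Xie, Yang and Zhang [LXYZ] prove a fixed-time central limit theorem in finite dimensions.

## 2. New results

Fix $s\ge0$. We use two hypotheses.

**(C$_s$)** The map $\sigma:M\cap H^s\to\mathcal L_2(K,H)$ is continuous for the $H^s$ norm, and for some $L\ge1$,
$$\sigma(u)^*u=0,\qquad\|\sigma(u)\|\le L,\qquad\|\sigma(u)\|_s\le L|u|_s .$$

**(L$_s$)** In addition to (C$_s$), the map $\sigma:M\cap H^s\to\mathcal L_2(K,H^s)$ is Lipschitz on bounded subsets.

The data $u_\mu(0)=u_0$ and $v_\mu(0)=v_0^\mu$ are deterministic, with
$$u_0\in M\cap H^{s+1},\qquad \langle u_0,v_0^\mu\rangle=0,\qquad\sup_\mu\sqrt\mu\,|v_0^\mu|_s<\infty .$$

For each $\mu$, let $(u_\mu,v_\mu)$ be a solution of (1) with continuous paths in $H^{s+1}\times H^s$. Such a solution exists if $s\le1$ and $\sigma$ is Lipschitz on bounded subsets of $M\cap H^1$. Indeed, apply [BC, Theorem 4.4] to $\sigma_0(x)=\phi(|x|)\sigma(x/|x|)$, with $\phi$ a bump function at $1$. The forcing terms then lie in $H^s$, so Duhamel's formula gives the regularity. Under (H3) and (H5), a second application gives the case $s=2$.

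A *solution of (2)* is an adapted process with paths in $C([0,T];M\cap H^s)\cap L^2(0,T;H^{s+1})$ that satisfies (2) when tested against each $e_k$. A *martingale solution* may be defined on another stochastic basis.

Let $\mathcal C=\bigcap_{a<s+1}C([0,T];H^a)$, a separable Fréchet space. We write $Y_\mu=O_P(b_\mu)$ if
$$\lim_{R\to\infty}\limsup_{\mu\to0}\mathbb P(|Y_\mu|>Rb_\mu)=0,$$
and $Y_\mu=o_P(b_\mu)$ if $Y_\mu/b_\mu\to0$ in probability.

**Theorem A.** *Assume (C$_s$).*

*(a) For every $1\le p<\infty$, $\ \int_0^T(|u_\mu|_{s+1}^2+\mu|v_\mu|_s^2)^p\,dt=O_P(1)$.*

*(b) Every sequence $\mu_n\to0$ has a subsequence along which $u_{\mu_n}$ converges in law in $\mathcal C$ to a martingale solution of (2).*

*(c) If pathwise uniqueness holds for (2), then (2) has a solution $u$ on the given basis, and $u_\mu\to u$ in probability in $\mathcal C$.*

**Theorem B.** *Assume (L$_s$). Then pathwise uniqueness holds for (2). Moreover, for $1\le p<\infty$:*

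*(a) $u_\mu\to u$ in probability in $L^p(0,T;H^{s+1})$.*

*(b) $\|u_\mu-u\|_{L^p(0,T;H^s)}=O_P(\sqrt\mu)$, and $|u_\mu(t)-u(t)|_s=O_P(\sqrt\mu)$ for each $t$.*

*(c) If $\sigma(u_0)\ne0$, this rate is optimal: $\ \sqrt\mu\,/\,\|u_\mu-u\|_{L^2(0,T;H)}=O_P(1)$.*

*(d) In probability, with the operator norm on the right,*
$$
\frac{\sup_{t\le T}|u_\mu(t)-u(t)|_s}{\sqrt{\mu\log(1/\mu)}}\ \longrightarrow\ \gamma^{-3/2}\sup_{t\le T}\|\sigma(u(t))\|_{\mathcal L(K,H^s)} .
$$

**Proposition C.** *Let $A$ be the Dirichlet Laplacian and $\gamma=1$. There is a $\sigma_0$ satisfying (H3)–(H5) for which (2), with $u_0=e_1$, has both the constant solution and a nonconstant martingale solution.*

So the uniqueness used in [BC] is an additional assumption there, as it is in Theorem A(c). The improvements over [BC] are as follows.

1. (H3) alone implies (C$_1$), the bound extending from $H^2$ to $H^1$ by density and lower semicontinuity. Hence (H4) and (H5) can be dropped, data in $H^2\times H^1$ suffice, and convergence in $H^a$, $a<2$, is uniform in time.
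2. Under the full hypotheses of [BC], (C$_2$) holds, and convergence is uniform in time in $H^a$ for every $a<3$.
3. With $s=0$, Theorem B covers all finite-energy data and every additive trace-class noise. It also covers Lipschitz Nemytskii noise $\sum_j\phi(u)q_j\,dW_j$ with $\sum\|q_j\|_\infty^2<\infty$. Hypothesis (H4) excludes all of these: every point of $M$ is an $H$-limit of points with $|u|_1\to\infty$, so (H4) forces an $H$-continuous $\sigma$ to vanish.
4. The rates in Theorem B are new for this equation. They apply to the examples in [BC, Remark 4.2 and Section 5], which satisfy (L$_1$).

All error estimates are in probability. We do not claim moment bounds for the error.

The proof multiplies $u_\mu$ by a scalar process that cancels the Lagrange multiplier up to $O(\sqrt\mu)$. The main point is to keep this scalar away from $0$ and $\infty$ without any smoothness of the noise, which is done in Section 4.

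The time change $t\mapsto\gamma t$ replaces $(\mu,\gamma,\sigma)$ by $(\mu/\gamma^2,1,\sigma/\sqrt\gamma)$. **We therefore take $\gamma=1$ from now on.** Constants $C$ never depend on $\mu$.

## 3. Linear estimates

Mode-by-mode estimates of this kind go back to Cerrai and Freidlin [CF]; see also [S, BL]. For $\alpha\ge1$, let $g=g_\mu(\cdot,\alpha)$ solve
$$\mu\ddot g+\dot g+\alpha g=0,\qquad g(0)=0,\qquad\mu\dot g(0)=1 .$$
Put $\tilde g=g+\mu\dot g$ and $\kappa=\alpha/(1+\mu\alpha)\le\min(\alpha,1/\mu)$.

**Lemma 1.** *With an absolute constant $C$,*
$$\sqrt{1+\mu\alpha}\,|g|+\mu|\dot g|\le Ce^{-\kappa t/3},\tag{3}$$
$$|\mu\dot g-e^{-t/\mu}|+|\tilde g-e^{-\alpha t}|\le C\mu\kappa\, e^{-\kappa t/3}.\tag{4}$$

*Proof.* The function $V=\tilde g^2+\mu^2\dot g^2+2\mu\alpha g^2$ satisfies
$$V(0)=2,\qquad \dot V=-2\alpha g^2-2\mu\dot g^2,\qquad \kappa V\le2\alpha g^2+3\mu\dot g^2 .$$
Hence $V\le2e^{-2\kappa t/3}$, which gives (3).

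If $\mu\alpha\ge1$, then $\mu\kappa\ge1/2$ and (4) follows from (3). Otherwise $\alpha\le2\kappa$, and we use
$$\mu\dot g(t)-e^{-t/\mu}=-\alpha\int_0^te^{-(t-\rho)/\mu}g(\rho)\,d\rho,\qquad \tilde g(t)-e^{-\alpha t}=\alpha\int_0^te^{-\alpha(t-\rho)}\mu\dot g(\rho)\,d\rho .$$
By (3), the first expression is bounded by $C\mu\alpha e^{-\kappa t/3}$. Inserting $|\mu\dot g(\rho)|\le e^{-\rho/\mu}+C\mu\alpha e^{-\kappa\rho/3}$ in the second gives the same bound. ∎

Let $G(t)=g_\mu(t,A)$ and $D(t)=G(t)-e^{-tA}$. Let $P_m$ be the projection onto $e_1,\dots,e_m$. Since $g=\tilde g-\mu\dot g$, (4) gives, in operator norm on $H^s$,
$$\|D(t)\|_{\rm op}\le \frac C{1+t/\mu},\qquad\|(D(t)+e^{-t/\mu})P_m\|_{\rm op}\le C\mu\alpha_m .\tag{5}$$

We use the notation
$$(k\diamond\Phi)(t)=\int_0^tk(t-\rho)\Phi(\rho)\,dW(\rho),\qquad \mathcal E_s(x)=|x|_{s+1}^2+\mu|\dot x|_s^2,\qquad[\Phi]_p=\sup_{t\le T}\big(\mathbb E\|\Phi(t)\|_s^p\big)^{1/p}.$$
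The solution of $\mu\,d\dot x=(-Ax-\dot x+f)\,dt+\Phi\,dW$ is
$$x=x^0+G*f+G\diamond\Phi,\qquad x^0(t)=\tilde g_\mu(t,A)x(0)+\mu G(t)\dot x(0).$$

**Lemma 2.** *Let $Z=G\diamond\Phi$, $t\le T$ and $p,q\ge2$.*

*(a) We have*
$$\mathcal E_s(x^0)(t)\le\mathcal E_s(x^0)(0),\qquad |x^0(t)-e^{-tA}x(0)|_s^2\le C\mu\,\mathcal E_s(x^0)(0),\qquad \mathcal E_s(G*f)(t)\le\tfrac12\int_0^t|f|_s^2 .$$

*(b) For all $R>0$,*
$$\mathbb E|Z(t)|_s^{2q}+\mathbb E\int_0^t\mathcal E_s(Z)^q+\mu R^q\,\mathbb P\Big(\sup_{[0,t]}\mathcal E_s(Z)\ge R\Big)\le C\,\mathbb E\int_0^t\|\Phi\|_s^{2q}.$$

*(c) For $0\le\beta<1$ and $0\le h\le T-t$,*
$$\big(\mathbb E|Z(t+h)-Z(t)|_{s+\beta}^p\big)^{1/p}\le Ch^{(1-\beta)/2}[\Phi]_p .$$
*The same holds with $e^{-tA}$ in place of $G$, and, when $\beta=0$, with $e^{-t/\mu}$.*

*Proof.* (a) When $\Phi=0$ we have $\frac d{dt}\mathcal E_s=-2|\dot x|_s^2+2\langle f,\dot x\rangle_s\le\frac12|f|_s^2$. The middle estimate follows from (3), (4) and $\mu\kappa\le\sqrt{\mu\alpha}$.

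(b) The first term is bounded using (3) and the Burkholder–Davis–Gundy (BDG) inequality.

For the second, Lemma 1 gives, at $\alpha=\alpha_k$,
$$\alpha_kg^2+\mu\dot g^2\le Cw_k,\qquad w_k(t):=\kappa_ke^{-2\kappa_kt/3}+\mu^{-1}e^{-2t/\mu}.$$
Put $\theta_k=\alpha_k^s|\Phi^*e_k|_K^2$, so that $\sum_k\theta_k=\|\Phi\|_s^2$. At each fixed time, BDG gives $\mathbb E\,\mathcal E_s(Z)^q\le C\,\mathbb E(\sum_kw_k*\theta_k)^q$.

Each $w_k$ is decreasing and has integral $2$. So, for $\psi\ge0$ with Hardy–Littlewood maximal function $\psi^*$,
$$\int_0^t\psi\sum_kw_k*\theta_k\le C\int_0^t\psi^*\sum_k\theta_k .$$
Duality and the maximal theorem in $L^{q/(q-1)}$ give $\|\sum_k w_k*\theta_k\|_{L^q(0,t)}\le C\|\sum_k\theta_k\|_{L^q(0,t)}$. This bounds the second term. (This duality argument is standard in stochastic maximal regularity; cf. [NVW].)

For the third term, Itô's formula gives
$$d\mathcal E_s(Z)=\big(-2|\dot Z|_s^2+\mu^{-1}\|\Phi\|_s^2\big)dt+2\langle\dot Z,\Phi\,dW\rangle_s .$$
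Hence the drift of $\mathcal E_s(Z)^q$ is at most $C\mu^{-1}(\mathcal E_s(Z)^q+\|\Phi\|_s^{2q})$. Stop when $\mathcal E_s(Z)$ reaches $R$ and take expectations.

(c) Lemma 1 gives $|g|\le C$, $\sqrt\alpha\,|g|\le Ct^{-1/2}$ and $|\dot g|\le C/t$. Therefore
$$\alpha^{\beta/2}|g(t)|\le Ct^{-\beta/2},\qquad\alpha^{\beta/2}|g(t+h)-g(t)|\le Ct^{-\beta/2}\min(1,h/t)^{1-\beta}.$$
The squares of these bounds have integrals $Ch^{1-\beta}$ over $(0,h)$ and $(0,\infty)$ respectively. Now apply BDG. The other two kernels satisfy the same bounds in the stated ranges of $\beta$. ∎

## 4. Mass does not escape to high frequencies

In Sections 4 and 5 we assume (C$_s$) and drop the subscript $\mu$ from $u$ and $v$. Put
$$\lambda=|u|_1^2-\mu|v|^2,\qquad E=|u|_1^2+\mu|v|^2,\qquad\tau=T\wedge\inf\{t:E(t)\ge\mu^{-1/4}\}.$$
We take $\mu$ so small that $E(0)<\mu^{-1/4}$.

Following the frequency below which most of the mass lies is an idea from the spectral-median argument of Hairer and Rosati [HR] for linear parabolic SPDEs. It is related to the use of Dirichlet quotients in backward uniqueness [BN]. We need a version for the wave equation that is uniform in $\mu$.

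**Lemma 3.** $\displaystyle\int_0^\tau E\,dt=O_P(1)$.

*Proof.* Since $\langle u,v\rangle=0$, we have $dE=(-2|v|^2+\mu^{-1}\|\sigma\|^2)dt+2\langle v,\sigma\,dW\rangle$. Hence
$$2\,\mathbb E\int_0^\tau\mu|v|^2\le\mu E(0)+L^2T.$$
It remains to bound $\int_0^\tau|u|_1^2$.

*Step 1: a truncated Dirichlet quotient.* For $N\ge1$ let $B=\min(A/N,1)$, with eigenvalues $B_k$. Set
$$b=\langle Bu,u\rangle,\qquad c=\langle ABu,u\rangle-|u|_1^2\,b .$$
Write $u_k=\langle u,e_k\rangle$. Since $\sum u_k^2=1$,
$$c=\tfrac12\sum_{j,k}u_j^2u_k^2(\alpha_j-\alpha_k)(B_j-B_k).$$
Moreover $(\alpha_j-\alpha_k)(B_j-B_k)\ge N(B_j-B_k)^2$ and $\alpha_kB_k\ge\alpha_k-N$. Thus
$$c\ge N|(B-b)u|^2,\qquad c\ge(1-b)|u|_1^2-N,\qquad 0\le b\le|u|_1^2/N .\tag{6}$$

*Step 2: a corrector.* Let
$$V=\langle B(u+\mu v),u+\mu v\rangle+\mu^2\langle Bv,v\rangle+2\mu\langle ABu,u\rangle .$$
Itô's formula, applied to each mode and summed, gives
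$$dV=\Big[-2\langle ABu,u\rangle+2\lambda b+4\mu\lambda\langle Bu,v\rangle-2\mu\langle Bv,v\rangle+2\|B^{1/2}\sigma\|^2\Big]dt+dm .$$
Because $\sigma^*u=0$, the martingale part can be written $dm=2\langle(B-b)u+2\mu Bv,\sigma\,dW\rangle$.

On $[0,\tau]$ we have $\mu|\lambda||v|\le\sqrt\mu\,E^{3/2}\le1$ and $\mu^2|v|^2\le\mu E\le\mu^{3/4}$. Also $\lambda\le|u|_1^2$. For fixed $N$ and all small $\mu$, it follows that on $[0,\tau]$
$$dV\le(-2c+4+2L^2)\,dt+dm,\qquad d\langle m\rangle\le\frac{8L^2}N(c+1)\,dt,\qquad|V-b|\le\frac1{16}.$$

*Step 3: one time step.* Let $S\le\tau$ be a stopping time and $a=N/(4L^2)$. By the exponential martingale inequality, outside an event of probability at most $e^{-a/8}$ we have, for all $t\in[S,\tau]$,
$$m_t-m_S\le\frac18+\frac a2\big(\langle m\rangle_t-\langle m\rangle_S\big)\le\frac18+\int_S^t(c+1).$$
Consequently
$$b(t)+\int_S^tc\le b(S)+\frac14+(5+2L^2)(t-S).$$

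Put $\delta=1/(16(5+2L^2))$, which does not depend on $N$. Suppose $|u(S)|_1^2\le N/8$. Then the right side is at most $1/2$ for $t\le S+2\delta$. The second inequality in (6) gives $|u|_1^2\le2(c+N)$ on this interval, and so
$$\int_S^{(S+2\delta)\wedge\tau}|u|_1^2\le1+4\delta N\le2N .\tag{7}$$

*Step 4: iteration.* Take $N_0\ge8|u_0|_1^2$ and $N_j=(16/\delta)^jN_0$. Define $S_0=0$ and
$$S_{j+1}=\tau\wedge\inf\{t\ge S_j+\delta:\ |u(t)|_1^2\le N_{j+1}/8\}.$$
Suppose (7) holds for $(S_j,N_j)$ and $S_j+2\delta\le\tau$. Then some $t\in[S_j+\delta,S_j+2\delta]$ satisfies $|u(t)|_1^2\le2N_j/\delta=N_{j+1}/8$. So (7) always implies $S_{j+1}\le(S_j+2\delta)\wedge\tau$, and Step 3 applies at $S_{j+1}$ unless $S_{j+1}=\tau$.

With $J=\lceil T/\delta\rceil$ we have $S_J=\tau$. Hence
$$\limsup_{\mu\to0}\mathbb P\Big(\int_0^\tau|u|_1^2>2\sum_{j<J}N_j\Big)\le Je^{-N_0/(32L^2)}.$$
Let $N_0\to\infty$. ∎

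## 5. Removing the constraint

Put $\pi(x)=x/|x|$ and $\Sigma(x)=|x|\,\sigma(\pi(x))$, with $\Sigma(0)=0$. Then $\Sigma:H^s\to\mathcal L_2(K,H)$ is continuous and $\|\Sigma(x)\|_s\le L|x|_s$. Define
$$\mu\dot\ell+\ell=\lambda,\quad\ell(0)=0,\qquad r(t)=\exp\Big(-\int_0^t\ell\Big),\qquad X_\mu=ru .$$
Then $u=\pi(X_\mu)$ and $\dot X_\mu=r(v-\ell u)$. The product rule gives
$$\mu\,d\dot X_\mu=(-AX_\mu-\dot X_\mu+f)\,dt+\Sigma(X_\mu)\,dW,\qquad f=-\mu\ell\,(2\dot X_\mu+\ell X_\mu),\tag{8}$$
with initial data $(u_0,v_0^\mu)$.

The function $\ell$ is the convolution of $\lambda$ with a probability density. So $\|\ell\|_{L^p(0,\tau)}\le\|E\|_{L^p(0,\tau)}$ for $1\le p\le\infty$. For $p=1$, Lemma 3 gives
$$\sup_{[0,\tau]}|\log r|=O_P(1).\tag{9}$$
For $p=\infty$ we get $\sqrt\mu\,|\ell|\le1$ on $[0,\tau]$. On that interval, therefore,
$$|f|_s\le3\sqrt\mu\,|\ell|\,\mathcal E_s(X_\mu)^{1/2}\le3\,\mathcal E_s(X_\mu)^{1/2},\qquad E\le\mathcal E_s(u)\le3r^{-2}\mathcal E_s(X_\mu).\tag{10}$$

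Let $f_\mu=1_{[0,\tau]}f$ and $\Phi_\mu=1_{[0,\tau]}\Sigma(X_\mu)$. Let $x^0$ be the free solution with data $(u_0,v_0^\mu)$, and put $R_\mu=x^0-e^{-tA}u_0+G*f_\mu$. Then
$$X_\mu=e^{-tA}u_0+G\diamond\Phi_\mu+R_\mu\quad\text{on }[0,\tau].\tag{11}$$

**Lemma 4.** *We have $\mathbb P(\tau<T)\to0$. For every $2\le p<\infty$,*
$$[\Phi_\mu]_p\le C,\qquad\|\mathcal E_s(X_\mu)\|_{L^p(0,T)}=O_P(1),\qquad\sup_{[0,T]}\mathcal E_s(X_\mu)=O_P(\mu^{-1/8}),$$
$$\|f_\mu\|_{L^2(0,T;H^s)}+\sup_{[0,T]}|R_\mu|_s=O_P(\sqrt\mu),\qquad\sup_{[0,T]}|R_\mu|_{s+1}=O_P(1).$$

*Proof.* Let $Y=x^0+G*f_\mu+G\diamond\Phi_\mu$, which equals $X_\mu$ on $[0,\tau]$. For $q\ge2$ put $y(t)=\mathbb E\int_0^t\mathcal E_s(Y)^q$ and $z(t)=\mathbb E|Y(t)|_s^{2q}$. Lemma 2(a,b) and (10) give
$$y(t)\le C+C\int_0^t(y+z),\qquad z(t)\le C+Cy(t)+C\int_0^tz .$$
Gronwall's lemma gives $y+z\le C$. To ensure finiteness, first also cut off the forcing when $\mathcal E_s(X_\mu)$ reaches $n$, and then use Fatou's lemma. In particular $[\Phi_\mu]_p\le C$.

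By (9) and (10), $\|E\|_{L^4(0,\tau)}=O_P(1)$. Hence
$$\int_0^T|f_\mu|_s^2\le9\mu\,\|E\|_{L^4(0,\tau)}^2\,\|\mathcal E_s(Y)\|_{L^2(0,T)}=O_P(\mu).$$
The bounds on $R_\mu$ now follow from Lemma 2(a).

Lemma 2(a,b) with $q=8$ gives $\sup\mathcal E_s(Y)=O_P(\mu^{-1/8})$. By (9) and (10), $E(\tau)=O_P(\mu^{-1/8})$. But $E(\tau)=\mu^{-1/4}$ on $\{\tau<T\}$, so $\mathbb P(\tau<T)\to0$. The bounds on $Y$ therefore transfer to $X_\mu$. ∎

## 6. Proof of Theorem A

Part (a) follows from Lemma 4, (9) and (10).

Consider the unconstrained equation
$$dX=-AX\,dt+\Sigma(X)\,dW,\qquad X(0)=u_0 .\tag{12}$$
Let $X$ be a solution that never vanishes, with paths in $C([0,T];H^s)\cap L^2(0,T;H^{s+1})$, and let $u=\pi(X)$. Since $\Sigma(X)^*X=0$, Itô's formula gives $d|X|^2=(-2|X|_1^2+\|\Sigma(X)\|^2)\,dt$. That is,
$$|X(t)|=\exp\int_0^t\Big(-|u|_1^2+\tfrac12\|\sigma(u)\|^2\Big).\tag{13}$$
By the product rule, $u$ solves (2). Conversely, multiplying a solution of (2) by the right side of (13) gives a nonvanishing solution of (12). This correspondence is a bijection.

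*Tightness.* By Lemma 2(c) and Kolmogorov's criterion, for each $\beta<1$ the family $G\diamond\Phi_\mu$ is bounded in probability in a Hölder space of $H^{s+\beta}$-valued functions. Since $A$ has compact resolvent, the family is tight in $\mathcal C$. By interpolation, $R_\mu\to0$ in probability in $\mathcal C$. By (11), $(X_{\mu_n})$ is tight in $\mathcal C$ whenever $\mu_n\to0$.

*Identification.* Regard $W$ as a continuous process in a Hilbert space containing $K$ with Hilbert–Schmidt embedding. Let $(X,W)$ be a subsequential limit in law of $(X_{\mu_n},W)$.

By (9), $\min_t|X(t)|>0$ almost surely. By Lemma 4 and lower semicontinuity, $X\in L^p(0,T;H^{s+1})$ almost surely. Independence of future increments from the past passes to the limit, so $W$ is a Wiener process for the filtration generated by $(X,W)$.

By (8),
$$\langle X_\mu(t)-u_0,e_k\rangle+\alpha_k\int_0^t\langle X_\mu,e_k\rangle-\int_0^t\langle e_k,\Sigma(X_\mu)\,dW\rangle=\Big\langle\mu v_0^\mu-\mu\dot X_\mu(t)+\int_0^tf,\ e_k\Big\rangle .$$
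By Lemma 4, the right side tends to $0$ in probability, uniformly in $t$.

Take a Skorokhod representation. If Wiener processes converge uniformly and their adapted integrands converge in $L^2(0,T;\mathcal L_2(K,H))$, both in probability, then the stochastic integrals converge in probability in $L^2(0,T;H)$ [DGT, Lemma 2.1]. Since $\Sigma$ is continuous, $X$ solves (12). The map $\pi$ is continuous on the nonvanishing paths in $\mathcal C$, and (b) follows.

For (c), apply the same argument to $(X_{\mu_n},X_{\mu_n'},W)$ for two sequences tending to $0$. Pathwise uniqueness and (13) force the two limits to coincide. By the Gyöngy–Krylov criterion [GK, Lemma 1.1], $X_\mu$ converges in probability in $\mathcal C$. Its limit $X$ solves (12), and $u_\mu\to\pi(X)$. ∎

## 7. Proof of Theorem B

Under (L$_s$), the map $\Sigma$ is bounded and Lipschitz into $\mathcal L_2(K,H^s)$ on each set
$$\mathcal O_n=\{x\in H^s:\ |x|\ge1/n,\ |x|_s\le n\}.$$
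The mild form of (12), stopping and Gronwall's lemma give uniqueness of nonvanishing solutions. Hence pathwise uniqueness holds for (2), and $X_\mu\to X$ in probability in $\mathcal C$.

Put $\Phi=\Sigma(X)$, a continuous process in $\mathcal L_2(K,H^s)$. We may assume $p\ge4$.

### Proof of (a)

Let $Q_m=1-P_m$. It suffices to show that $Q_mX_\mu\to0$ in probability in $L^p(0,T;H^{s+1})$, as first $\mu\to0$ and then $m\to\infty$. We treat the three terms of $x^0+G*f_\mu+G\diamond\Phi_\mu$.

- By (3), $|Q_mx^0(t)|_{s+1}\le C|Q_mu_0|_{s+1}+C\min(1,\sqrt{\mu/t})$.
- By Lemmas 2(a) and 4, $\sup|G*f_\mu|_{s+1}=O_P(\sqrt\mu)$.
- By Lemma 4 and uniform integrability, $\mathbb E\int_0^T\|\Phi_\mu-\Phi\|_s^p\to0$. So Lemma 2(b) gives
$$\limsup_{\mu\to0}\mathbb E\int_0^T|Q_m(G\diamond\Phi_\mu)|_{s+1}^p\le C\,\mathbb E\int_0^T\|Q_m\Phi\|_s^p,$$
which tends to $0$ as $m\to\infty$.

Dividing by $|X_\mu|$ proves (a).

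### Proof of (b)

Fix $n>|u_0|_s$. Let $\zeta$ be the minimum of $\tau$, the exit times of $X_\mu$ and $X$ from $\mathcal O_n$, and the first time $|R_\mu|_s\ge n\sqrt\mu$. Then $\lim_n\limsup_\mu\mathbb P(\zeta<T)=0$.

By (11), on $[0,\zeta]$,
$$X_\mu-X=R_\mu+D\diamond(1_{[0,\zeta]}\Phi)+G\diamond\Xi,\qquad\Xi=1_{[0,\zeta]}\big(\Sigma(X_\mu)-\Sigma(X)\big).$$
Let $w(t)=(\mathbb E\,1_{\{t\le\zeta\}}|X_\mu(t)-X(t)|_s^p)^{2/p}$. By (5), $\int_0^\infty\|D\|_{\rm op}^2\le C\mu$. So BDG gives
$$w(t)\le C_n\mu+C_n\int_0^tw,$$
and hence $w\le C_n\mu$. Since $\pi$ is Lipschitz on $\mathcal O_n$ for the $H^s$ norm, (b) follows.

We also get $[\Xi]_p\le C_n\sqrt\mu$. Lemma 2(c) and Kolmogorov's criterion then give $\mathbb E\sup|G\diamond\Xi|_s\le C_n\sqrt\mu$. Therefore
$$\sup_{[0,T]}|X_\mu-X-D\diamond\Phi|_s=O_P(\sqrt\mu).\tag{14}$$

### Proof of (c)

Choose $k$ with $\sigma(u_0)^*e_k\ne0$. The continuous semimartingale $x=\langle u,e_k\rangle$ has $\langle x\rangle_T>0$ almost surely. As for every continuous semimartingale [RV],
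$$h^{-1}\int_0^{T-h}(x(t+h)-x(t))^2\,dt\to\langle x\rangle_T\quad\text{in probability as }h\to0 .$$
On the other hand, $\|u_\mu(\cdot+h)-u_\mu\|_{L^2(0,T-h;H)}\le h\|v_\mu\|_{L^2(0,T;H)}$.

Take $h=\varepsilon\mu$. The triangle inequality gives
$$2\|u_\mu-u\|_{L^2(0,T;H)}\ge\sqrt{\varepsilon\mu}\,\Big(\langle x\rangle_T^{1/2}+o_P(1)-\sqrt\varepsilon\,\sqrt\mu\,\|v_\mu\|_{L^2(0,T;H)}\Big).$$
By Theorem A(a), $\sqrt\mu\,\|v_\mu\|_{L^2(0,T;H)}=O_P(1)$. Taking $\varepsilon$ small proves (c).

### Proof of (d)

Write $a_\mu=\sqrt{\mu\log(1/\mu)}$.

*Step 1: a maximal bound.* Let $k_\mu(t)$ be $D(t)$ or $D(t)+e^{-t/\mu}$. Let $\Psi$ be progressively measurable, with $\|\Psi\|_s$ bounded by a constant. Suppose that $\int_0^t\|k_\mu(t-\rho)\Psi(\rho)\|_s^2\,d\rho\le\varepsilon^2\mu$ for all $t$ and all small $\mu$. We claim that
$$\mathbb P\Big(\sup_{[0,T]}|k_\mu\diamond\Psi|_s>4\varepsilon a_\mu\Big)\to0 .\tag{15}$$

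A continuous Hilbert-valued martingale that starts at $0$ and has quadratic variation at most $V$ exceeds $y$ in norm with probability at most $2e^{-y^2/(2V)}$. This follows from Itô's formula for $\cosh(\theta|x|)$, whose Hessian is at most $\theta^2\cosh(\theta|x|)$; see [Pin].

So at each fixed time the level $3\varepsilon a_\mu$ is exceeded with probability at most $2\mu^{9/2}$. Take a union bound over a grid of mesh $\mu^4$. By Lemma 2(c), the $\frac14$-Hölder norm of $k_\mu\diamond\Psi$ in $H^s$ is $O_P(1)$. The oscillation between grid points is therefore $O_P(\mu)$, and (15) follows.

*Step 2: reduction to finite dimensions.* Let $\Pi_m$ project onto the first $m$ vectors of an orthonormal basis of $K$, and let $t_j=jT/m$. Put
$$\Phi^m(t)=P_m\Phi(t_j)\Pi_m\quad\text{for }t\in[t_j,t_{j+1}),$$
the last interval being closed. By continuity of $\Phi$, $\sup_t\|\Phi-\Phi^m\|_s\to0$ almost surely. Decompose
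$$D\diamond\Phi=D\diamond(\Phi-\Phi^m)+(D+e^{-\cdot/\mu})\diamond\Phi^m-e^{-\cdot/\mu}\diamond\Phi^m .$$

For the first term, apply (5) and (15) to $(\Phi-\Phi^m)1_{\{\|\Phi-\Phi^m\|_s\le\varepsilon\}}$. This gives
$$\limsup_{\mu\to0}\mathbb P\Big(\sup_t|D\diamond(\Phi-\Phi^m)|_s>C\varepsilon a_\mu\Big)\le\mathbb P\Big(\sup_t\|\Phi-\Phi^m\|_s>\varepsilon\Big).$$

For fixed $m$, the second term is $o_P(a_\mu)$ uniformly in $t$. This follows from (15) and the second bound in (5), after truncating $\Phi^m$ at a large level.

For the third term, put $O_\mu(t)=\int_0^te^{-(t-\rho)/\mu}\,\Pi_m\,dW(\rho)$. Summation by parts gives
$$(e^{-\cdot/\mu}\diamond\Phi^m)(t)=\Phi^m(t)O_\mu(t)-\sum_{0<t_j\le t}e^{-(t-t_j)/\mu}\big(\Phi^m(t_j)-\Phi^m(t_{j-1})\big)O_\mu(t_j).$$
The sum is $O_P(\sqrt\mu)$ uniformly in $t$. Together with (14), we obtain for every $\varepsilon>0$
$$\lim_{m\to\infty}\limsup_{\mu\to0}\mathbb P\Big(\sup_t|X_\mu-X+\Phi^mO_\mu|_s>\varepsilon a_\mu\Big)=0 .\tag{16}$$

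*Step 3: Ornstein–Uhlenbeck maxima.* Let $\eta$ be the centred stationary Gaussian process with covariance $e^{-|t|}$. It is classical that $\max_{[0,S]}\eta/\sqrt{2\log S}\to1$ as $S\to\infty$ [Pic].

For a unit vector $\xi\in\Pi_mK$, the process $\langle\xi,O_\mu(t)\rangle$ has the law of $\sqrt{\mu/2}\,\big(\eta(t/\mu)-e^{-t/\mu}\eta(0)\big)$. Hence, for every nondegenerate closed interval $I\subset[0,T]$,
$$\max_{t\in I}\langle\xi,O_\mu(t)\rangle/a_\mu\to1\quad\text{in probability.}$$

Every sequence $\mu_n\to0$ has a subsequence along which this holds almost surely, for all rational $I$ and all $\xi$ in a countable dense set. Finite nets of the sphere then give $\limsup\sup_t|O_\mu|/a_\mu\le1$. It follows that $O_\mu/a_\mu$, evaluated at a maximizing time in $I$, tends to $\xi$.

Let $\Psi$ be any random bounded operator-valued function that is continuous on each partition interval. The first of these two facts gives the upper bound, and the second, with $I$ small, gives the lower bound in
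$$a_\mu^{-1}\sup_t|\Psi(t)O_\mu(t)|_s\to\sup_t\|\Psi(t)\|_{\mathcal L(\Pi_mK,H^s)}\quad\text{in probability.}\tag{17}$$

*Step 4: projection to the sphere.* By (16) and (17), $\sup_t|X_\mu-X|_s=O_P(a_\mu)$. The map $\pi$ is smooth on $H^s\setminus\{0\}$. So, uniformly in $t$ and in the $H^s$ norm,
$$u_\mu-u=\pi'(X)(X_\mu-X)+O_P(a_\mu^2),\qquad\pi'(X)y=\frac{y-\langle y,u\rangle u}{|X|}.$$
Apply (16), and apply (17) with $\Psi=\pi'(X)\Phi^m$. As $m\to\infty$, $\pi'(X)\Phi^m$ converges uniformly to $\pi'(X)\Phi=\sigma(u)$. This proves (d) for $\gamma=1$. The rescaling in Section 2 gives the factor $\gamma^{-3/2}$. ∎

## 8. Proof of Proposition C

We build a noise in which each mode excites the one below it, so that a perturbation can enter from infinite frequency.

*The noise.* By Weyl's law there are normalized eigenfunctions $\varphi_k$, $k\ge1$, with eigenvalues $\alpha_1+\beta_k$, where $\beta_1\ge1$ and $2\le\beta_{k+1}/\beta_k\le3$. Put $\epsilon_k=\beta_k^{-2}$, and let $K=\ell^2$ with basis $(\tilde e_k)$.

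Let $\chi:[0,\infty)\to[0,1]$ be Lipschitz, compactly supported and equal to $1$ on $[0,|e_1|_1+1]$. Put $c_0=e^{1/2}\,\mathbb E|\mathcal N|^{-1/2}$ for a standard Gaussian $\mathcal N$, and $\Lambda=4c_0^2$. Define
$$\Gamma(x)\tilde e_k=\Lambda\sqrt{\beta_k}\,\epsilon_k\min\Big(\frac{|\langle x,\varphi_{k+1}\rangle|}{\epsilon_{k+1}},\,|\langle x,e_1\rangle|\Big)\varphi_k,\qquad\sigma_0(x)=\chi(|x|_1)\Gamma(x).$$

Since $\sum\beta_k^3\epsilon_k^2<\infty$ and $\epsilon_k/\epsilon_{k+1}\le9$,
$$\|\Gamma(x)\|_2\le C|x|,\qquad\|\Gamma(x)-\Gamma(y)\|_j\le C|x-y|_{j+1}\quad(j=0,1).$$
So (H3)–(H5) hold. As $\sigma_0(e_1)=0$, the constant $u\equiv e_1$ solves (2) on every stochastic basis.

*Finite systems.* For $n\ge1$ set $Z_{n+1}\equiv1$ and $U^n=e_1+\sum_{k\le n}\epsilon_kZ_k\varphi_k$. Solve
$$dZ_k=-\beta_kZ_k\,dt+\chi(|\pi(U^n)|_1)\,\Lambda\sqrt{\beta_k}\,(|Z_{k+1}|\wedge1)\,dW_k,\qquad Z_k(0)=0,\quad k\le n .\tag{18}$$

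First consider (18) with $\chi$ replaced by $1$. Put $s_k=\sum_{j\ge k}\beta_j^{-1}$ and $m_k=\sup_{t\ge s_k}\mathbb E|Z_k(t)|^{-1/2}$. The process $Z_{k+1}$ is independent of $W_k$. Given $Z_{k+1}$, and for $t\ge s_k$, the variable $Z_k(t)$ is centred Gaussian with variance at least
$$\Lambda^2e^{-2}\,\beta_k\int_{t-1/\beta_k}^t(Z_{k+1}^2\wedge1)\,d\rho .$$
Jensen's inequality for $y\mapsto y^{-1/4}$ gives
$$m_k\le c_0\Lambda^{-1/2}(1+m_{k+1})=\tfrac12(1+m_{k+1}).$$
Since $m_{n+1}=1$, all $m_k\le1$. By Markov's inequality, $\mathbb P(|Z_k(t)|<1/16)\le1/4$ for $t\ge s_k$.

Now return to (18) with $\chi$. The process $U^n-e_1$ is a stochastic convolution for the contraction semigroup $e^{-t(A-\alpha_1)}$. Its integrand is bounded in $\mathcal L_2(K,H^2)$, uniformly in $n$. By Lemma 2(c), $(U^n)$ is tight in $C([0,T];H^2)$, with all moments bounded. By Itô's formula and BDG,
$$\mathbb E\sup_{t\le t_0}|U^n-e_1|_1^2\le Ct_0 .$$

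Fix $t_0\in(0,T]$ with $Ct_0\le1/4$. Since $|U^n|\ge1$, the cutoff equals $1$ on $[0,t_0]$ with probability at least $3/4$. On that event the two systems agree up to $t_0$. Fix $k$ with $s_k\le t_0$. Then, for all $n\ge k$,
$$\mathbb P\big(|\langle U^n(t_0),\varphi_k\rangle|\ge\epsilon_k/16\big)\ge\tfrac12 .\tag{19}$$

*The limit.* As in Section 6, a subsequential limit $U$ solves
$$dU=-(A-\alpha_1)U\,dt+|U|\,\sigma_0(\pi(U))\,dW,\qquad U(0)=e_1 .$$
Here we used $\langle U,e_1\rangle\equiv1$ and the homogeneity of $\Gamma$. The event in (19) is closed, so $U$ satisfies (19).

Put $u=\pi(U)$ and $\nu=\sigma_0(u)^*u\in K$. Since $\|\sigma\|^2=\|\sigma_0\|^2-|\nu|_K^2$, Itô's formula gives
$$\frac{d|U|}{|U|}=\Big(\alpha_1-|u|_1^2+\tfrac12\|\sigma(u)\|^2\Big)dt+\langle\nu,dW\rangle_K,$$
$$du=\Big(-Au+|u|_1^2u-\tfrac12\|\sigma(u)\|^2u\Big)dt+\sigma(u)\,(dW-\nu\,dt).$$

The process $\nu$ is bounded. By Girsanov's theorem, $u$ solves (2) under an equivalent probability measure. Under that measure $\sup_t|u|_2$ still has all moments, so $u$ lies in the solution class of [BC]. By (19), $u$ is nonconstant with positive probability. ∎
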